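\documentclass[11pt, oneside]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumitem, booktabs, parskip}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\mix}{mix}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sC}{\mathsf C}
\newcommand{\sD}{\mathsf D}
\newcommand{\sE}{\mathsf E}
\newcommand{\sF}{\mathsf F}
\newcommand{\sN}{\mathsf N}

\title{Mixing thresholds of blowups and\\ fractionally co-strongly perfect graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is \emph{$k$-mixing} if any two of its proper $k$-colorings are linked by
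a sequence of single-vertex recolorings, and \emph{recolorable} if this holds
whenever $k$ exceeds its chromatic number. Huang, Ma and Zhang proved that a graph
all of whose clique blowups are recolorable is fractionally co-strongly perfect.

In this paper, we determine, for every graph $G$, the asymptotically largest ratio
between the mixing number and the chromatic number of a blowup of $G$. It is the
reciprocal of the local pooling factor of $G$. As a consequence, the necessary
condition above becomes a characterization: an $n$-vertex graph is fractionally
co-strongly perfect if and only if each of its blowups $B$ is $k$-mixing for all
$k>\chi(B)+\binom n2$.

We also show that the additive term cannot be removed. There is a fractionally
co-strongly perfect graph on $18$ vertices that is not recolorable, so the converse
of the theorem of Huang, Ma and Zhang is false. In general the additive term must
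grow at least linearly with $n$.
\end{abstract}

\section{Introduction}
For a graph $G$, let $R_k(G)$ be the graph on the proper $k$-colorings of $G$ in
which two colorings are adjacent if they disagree at exactly one vertex. We call $G$
\emph{$k$-mixing} if $R_k(G)$ is connected. The \emph{mixing number} $\mix(G)$ is the
least integer $m>\chi(G)$ such that $G$ is $k$-mixing for all $k\ge m$, and $G$ is
\emph{recolorable} if $\mix(G)=\chi(G)+1$.

General upper bounds on the mixing number come from greedy coloring. A
$d$-degenerate graph is $k$-mixing for $k\ge d+2$~\cite{DFFV}, and Bonamy and
Bousquet~\cite{BB} showed that it suffices for $k$ to exceed the Grundy number.
Lower bounds usually come from \emph{frozen} colorings, in which every closed
neighborhood contains all the colors. Both tools have been applied to many
hereditary classes; see~\cite{FM,EH} for recent examples.

A \emph{blowup} of $G$ arises by substituting a nonempty clique for each vertex.
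Belavadi, Cameron and Sintiari~\cite{BCS} showed that all graphs in a hereditary
class are recolorable provided that all blowups of its prime members are. This led
Huang, Ma and Zhang~\cite{HMZ} to study the graphs whose blowups are all
recolorable. Write $y(I)=\sum_{v\in I}y(v)$. A \emph{saturating vertex weighting} of
a graph $H$ is a map $y:V(H)\to\mathbb R_{\ge0}$ with $y(I)=1$ for each maximal
independent set $I$. Following Chudnovsky, Ries and Zwols~\cite{CRZ}, we call $G$
\emph{fractionally co-strongly perfect} if all its nonempty induced subgraphs admit
such a weighting.

\begin{theorem}[\cite{HMZ}]\label{thm:HMZ}
A graph all of whose blowups are recolorable is fractionally co-strongly perfect.
\end{theorem}

They also proved that the cycles with only recolorable blowups are $C_3$, $C_4$,
$C_5$ and $C_7$, and they left the general characterization open. These four cycles
are exactly the fractionally co-strongly perfect ones, which suggests the following
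question.

\begin{question}\label{q:converse}
Is every blowup of a fractionally co-strongly perfect graph recolorable?
\end{question}

We show that the answer is positive up to an additive constant that does not depend
on the blowup, and negative as stated. The positive part is a special case of a
result about all graphs. For a nonempty graph $H$, let $\rho_0(H)$ be the least $\tau$
for which some $y:V(H)\to\mathbb R_{\ge0}$ satisfies
\[
 1\le y(I)\le\tau\qquad\text{for every maximal independent set $I$ of $H$}.
\]
Let $\rho(G)$ be the maximum of $\rho_0(H)$ over the nonempty induced subgraphs $H$
of $G$. Then $\rho(G)\ge1$, with equality exactly when $G$ is fractionally
co-strongly perfect. This parameter is known in wireless scheduling: $1/\rho(G)$ is
the \emph{local pooling factor} of Joo, Lin and Shroff~\cite{JLS}, written in dual
form (see also~\cite{LBX}).

\begin{theorem}\label{thm:ratio}
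Let $G$ be a graph on $n\ge1$ vertices.
\begin{enumerate}
\item[\textup{(i)}] Every blowup $B$ of $G$ is $k$-mixing for all
$k>\rho(G)\chi(B)+\binom n2$.
\item[\textup{(ii)}] There are blowups $B$ of $G$ of arbitrarily large chromatic
number with $\mix(B)>\rho(G)(\chi(B)-n)$.
\end{enumerate}
Consequently, as $B$ ranges over the blowups of $G$,
\[
 \limsup_{\chi(B)\to\infty}\frac{\mix(B)}{\chi(B)}=\rho(G).
\]
\end{theorem}

Part~(ii) is a quantitative form of the lifting argument in~\cite{HMZ}. The new
ingredient is part~(i). It does not follow from the greedy bounds: replacing each
vertex of $P_4$ by $K_N$ gives chromatic number $2N$ and Grundy number $3N$, although
$\rho(P_4)=1$. The case $\rho(G)=1$ of Theorem~\ref{thm:ratio} gives the following
characterization.

\begin{corollary}\label{cor:char}
For a graph $G$ on $n\ge1$ vertices, the following are equivalent:
\begin{enumerate}
\item[\textup{(i)}] $G$ is fractionally co-strongly perfect.
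\item[\textup{(ii)}] Every blowup $B$ of $G$ is $k$-mixing for all
$k>\chi(B)+\binom n2$.
\item[\textup{(iii)}] The blowups $B$ of $G$ satisfy $\mix(B)=(1+o(1))\chi(B)$ as
$\chi(B)\to\infty$.
\end{enumerate}
\end{corollary}

Here (iii)$\Rightarrow$(i) is Theorem~\ref{thm:HMZ} under a weaker hypothesis, and
(i)$\Rightarrow$(ii) is a converse. In particular, the difference $\mix(B)-\chi(B)$ is
either bounded on the blowups of $G$, or linear in $\chi(B)$ on infinitely many of
them. For cycles we obtain the exact ratio.

\begin{corollary}\label{cor:cycles}
For $n\ge3$, the blowups $B$ of $C_n$ satisfy
\[
 \limsup_{\chi(B)\to\infty}\frac{\mix(B)}{\chi(B)}
 =\frac{\lfloor n/2\rfloor}{\lceil n/3\rceil}.
\]
\end{corollary}

Our second theorem answers Question~\ref{q:converse} negatively. It also shows that
the term $\binom n2$ in Corollary~\ref{cor:char} cannot be replaced by anything
sublinear in $n$.

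\begin{theorem}\label{thm:counter}
For every $t\ge1$, there is a fractionally co-strongly perfect graph on $18t$
vertices that has chromatic number $6t$ and is not $7t$-mixing.
\end{theorem}

In a fractionally co-strongly perfect graph, every frozen coloring of a blowup of an
induced subgraph is optimal~\cite[Section~7]{HMZ}. Thus the obstruction in
Theorem~\ref{thm:counter} is not a frozen one. In the basic example, a color class can
give away either of two particular vertices, but never both at the same time.

Section~2 collects notation and three lemmas. Section~3 proves
Theorem~\ref{thm:ratio} and its corollaries, and Section~4 proves
Theorem~\ref{thm:counter}. Section~5 states what remains open.

\section{Preliminaries}
Graphs are finite and simple, and colorings are proper. We abbreviate maximal
independent set to MIS. For $w:V(G)\to\mathbb Z_{\ge0}$, let $G(w)$ be obtained by
substituting a clique $Q_v$ of size $w(v)$ for each vertex $v$. We allow $w(v)=0$ for
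the sake of induction; the blowups of $G$ are the graphs $G(w)$ with $w$ positive.

The \emph{support} of color $i$ in a coloring $\alpha$ of $G(w)$ is the independent
set
\[
 I_i(\alpha)=\{v\in V(G):\text{color $i$ occurs on }Q_v\}.
\]
A \emph{$k$-cover} of $w$ is a sequence $(I_1,\dots,I_k)$ of independent sets of $G$
such that each $v$ lies in at least $w(v)$ of them. The supports of a $k$-coloring
form a $k$-cover. Conversely, a $k$-cover gives a $k$-coloring, by assigning to the
vertices of $Q_v$ distinct colors $i$ with $v\in I_i$.

The first lemma combines two observations from~\cite[Section~2]{HMZ}.

\begin{lemma}\label{lem:lock}
Let $\alpha$ be a $k$-coloring of $G(w)$ and let $\varnothing\ne T\subseteq V(G)$. If
$I_i(\alpha)\cap T$ is an MIS of $G[T]$ for every $i$, then every coloring in the
component of $R_k(G(w))$ containing $\alpha$ uses all $k$ colors.
\end{lemma}

\begin{proof}
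Let $F=\bigcup_{v\in T}Q_v$. By maximality, each vertex of $F$ has all $k$ colors in
its closed neighborhood within $F$. Hence no vertex of $F$ can be the first vertex of
$F$ to change color. The colors on $F$ therefore never change, and all $k$ of them
occur there.
\end{proof}

The next two lemmas are the primal and dual descriptions of $\rho(G)$.

\begin{lemma}\label{lem:primal}
For every nonempty $X\subseteq V(G)$ there is a map $y:X\to[0,1]$ such that
$y(I)\ge1$ for every MIS $I$ of $G[X]$, and
\[
 \sum_{v\in X}y(v)w(v)\le\rho(G)\chi(G(w))
 \qquad\text{for every }w:V(G)\to\mathbb Z_{\ge0}.
\]
\end{lemma}

\begin{proof}
Take a weighting attaining $\rho_0(G[X])$, and lower every value above $1$ to $1$.
Every MIS of $G[X]$ still has weight at least $1$, and every independent subset of $X$
has weight at most $\rho(G)$. The displayed sum equals
$\sum_i y(I_i(\beta)\cap X)$ for an optimal coloring $\beta$ of $G(w)$, and the bound
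follows.
\end{proof}

\begin{lemma}\label{lem:dual}
There are a nonempty induced subgraph $H$ of $G$ and MISs $I_1,\dots,I_r$ and
$J_1,\dots,J_p$ of $H$, with repetitions allowed, such that $p\ge1$, $r=\rho(G)p$, and
every vertex lies in at least as many sets $J_j$ as sets $I_i$.
\end{lemma}

\begin{proof}
Choose $H$ with $\rho_0(H)=\rho(G)$, and let $A$ be the incidence matrix of vertices
versus MISs of $H$. By linear programming duality,
\begin{align*}
 \rho_0(H)&=\min\{\tau:\mathbf 1\le A^{\mathsf T}y\le\tau\mathbf 1,\ y\ge0\}\\
 &=\max\{\mathbf 1^{\mathsf T}\lambda:A\lambda\le A\nu,\
 \mathbf 1^{\mathsf T}\nu=1,\ \lambda,\nu\ge0\}.
\end{align*}
Take a rational optimal pair $(\lambda,\nu)$ with common denominator $p$. The entries
of $p\lambda$ and $p\nu$ are the required multiplicities.
\end{proof}

\section{Proof of Theorem~\ref{thm:ratio}}
Throughout this section, $G$ has $n$ vertices and $\rho=\rho(G)$. The main task is to
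free a color. We balance the surplus of a cover as evenly as possible, and then apply
Lemma~\ref{lem:primal} to the vertices of small surplus. This parallels the analysis
of longest-queue-first scheduling by Dimakis and Walrand~\cite{DW}, where a weighting
is applied to the set of longest queues.

\begin{lemma}\label{lem:free}
Let $w:V(G)\to\mathbb Z_{\ge0}$ and $k>\rho\,\chi(G(w))+\binom n2$. Then every
component of $R_k(G(w))$ contains a coloring that omits a color.
\end{lemma}

\begin{proof}
Suppose that every coloring in a component $\mathcal K$ uses all $k$ colors. Call a
$k$-cover $(I_1,\dots,I_k)$ of $w$ \emph{admissible} if some $\alpha\in\mathcal K$
satisfies $I_i(\alpha)\subseteq I_i$ for all $i$. The \emph{surplus} of a vertex $v$
in this cover is
\[
 e(v)=|\{i:v\in I_i\}|-w(v)\ge0.
\]

\textbf{Step 1: Operations on admissible covers.}
Enlarging some $I_i$ to a bigger independent set preserves admissibility. We claim
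that deleting from $I_i$ a vertex $u$ with $e(u)\ge1$ does so too. This is clear if
$\alpha$ does not use color $i$ on $Q_u$. Otherwise, since $e(u)\ge1$, there is a
color $j$ with $u\in I_j$ that $\alpha$ does not use on $Q_u$. As $I_j$ is
independent, $j$ is not used on $Q_v$ for any neighbor $v$ of $u$. So the vertex of
$Q_u$ with color $i$ can be recolored to $j$, and the new coloring shows that the
smaller cover is admissible.

Such a deletion changes only the surplus of $u$. Hence every admissible cover has a
vertex of surplus $0$, since otherwise we could delete all vertices of $I_1$ and reach
a coloring that omits color $1$.

\textbf{Step 2: A balanced cover.}
Let $n_j$ be the number of vertices of surplus $j$. Choose an admissible cover for
which $(n_0,n_1,n_2,\dots)$ is lexicographically smallest. Let $h\ge0$ be the least
integer with $n_{h+1}=0$, and put
\[
 X=\{v\in V(G):e(v)\le h\}.
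\]
Each of the surpluses $0,1,\dots,h$ occurs in $X$, and every vertex outside $X$ has
surplus at least $h+2$.

We claim that $I_i\cap X$ is an MIS of $G[X]$ for every $i$. If not, some
$v\in X\setminus I_i$ has no neighbor in $I_i\cap X$. By Step~1, replacing $I_i$ by
$(I_i\cap X)\cup\{v\}$ gives an admissible cover. The deleted vertices still have
surplus at least $h+1$, and the surplus of $v$ rises from some $j\le h$ to $j+1$. Thus
$n_0,\dots,n_{j-1}$ are unchanged and $n_j$ decreases, contrary to our choice.

\textbf{Step 3: Counting.}
List $X$ in nondecreasing order of surplus. No value from $0$ to $h$ is skipped, so the
$j$-th vertex has surplus at most $j-1$. Hence $\sum_{v\in X}e(v)\le\binom n2$. With
$y:X\to[0,1]$ from Lemma~\ref{lem:primal}, Step~2 gives
\[
 k\le\sum_{i=1}^k y(I_i\cap X)=\sum_{v\in X}y(v)\bigl(w(v)+e(v)\bigr)
 \le\rho\,\chi(G(w))+\binom n2,
\]
a contradiction.
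\end{proof}

Part~(i) now follows by a standard induction on color classes, as used for $C_7$
in~\cite{HMZ}.

\begin{proof}[\bf Proof of Theorem~\ref{thm:ratio}(i)]
We prove the statement for all $B=G(w)$ with $w\ge0$, by induction on $p=\chi(B)$. The
case $p=0$ is trivial. Let $p\ge1$ and $k>\rho p+\binom n2$, and fix an optimal
coloring $\beta$ with classes $S_1,\dots,S_p$. We connect an arbitrary $k$-coloring
to $\beta$.

By Lemma~\ref{lem:free}, we first reach a coloring that omits some color $c$. We then
give color $c$ to the vertices of $S_p$, one by one. The graph $B-S_p$ has the form
$G(w')$ and has chromatic number $p-1$. Since $\rho\ge1$, we have
$k-1>\rho(p-1)+\binom n2$. By induction, $B-S_p$ can be recolored, without using $c$,
so that its classes are $S_1,\dots,S_{p-1}$. All these moves are valid in $B$.

It remains to rename the classes. Since $k>p$, there is a spare color. For
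$i=1,\dots,p$ in turn, if another class holds the color $\beta(S_i)$, move that class
to a spare color; then give $S_i$ the color $\beta(S_i)$. This ends at $\beta$.
\end{proof}

For part~(ii) we use the construction from~\cite[Section~4]{HMZ}, letting the number
of copies of the frozen coloring tend to infinity.

\begin{proof}[\bf Proof of Theorem~\ref{thm:ratio}(ii)]
Take $H$, $I_1,\dots,I_r$ and $J_1,\dots,J_p$ from Lemma~\ref{lem:dual}. Let $T$ be the
set of vertices $z$ of $G$ such that every $I_i$ contains $z$ or a neighbor of $z$.
Then $V(H)\subseteq T$, and each $I_i$ is an MIS of $G[T]$. For $z\in T$, choose an
MIS $M_z$ of $G[T]$ containing $z$.

Let $t\ge n$. Form a list of $\ell=tr+|T|$ independent sets, consisting of $t$ copies
of each $I_i$ and the sets $M_z$. Each $z\notin T$ has no neighbor in some $I_i$. Add
$z$ to one copy of this $I_i$, using different copies for different vertices $z$. Let
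$w(v)\ge1$ be the number of sets in the resulting list that contain $v$, and let
$B=G(w)$.

The list is the sequence of supports of an $\ell$-coloring of $B$, and
Lemma~\ref{lem:lock} applies to it. So either $\ell=\chi(B)$, or this coloring is not
connected to an optimal one in $R_\ell(B)$. In both cases $\mix(B)>\ell$.

On the other hand, $t$ copies of each $J_j$, the sets $M_z$ for $z\in T$, and the
singletons $\{z\}$ for $z\notin T$ form a cover of $w$. Thus $\chi(B)\le tp+n$, and
\[
 \mix(B)>tr=\rho\,tp\ge\rho\,(\chi(B)-n).
\]
Finally, $\chi(B)\ge t$, because $w(v)\ge t$ for $v\in I_1$.
\end{proof}

Corollary~\ref{cor:char} is immediate, since $\rho(G)=1$ exactly when $G$ is
fractionally co-strongly perfect.

\begin{proof}[\bf Proof of Corollary~\ref{cor:cycles}]
We compute $\rho(C_n)$; compare the local pooling factor of cycles in~\cite{BCRSZZ}. A
nonempty proper induced subgraph of $C_n$ has a vertex of degree at most one, and the
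indicator function of its closed neighborhood is saturating. So
$\rho(C_n)=\rho_0(C_n)$. By averaging over rotations, we may take the weighting in the
definition of $\rho_0(C_n)$ to be constant. Hence $\rho_0(C_n)$ is the ratio of the
largest and smallest sizes of an MIS, which are $\lfloor n/2\rfloor$ and
$\lceil n/3\rceil$. Now apply Theorem~\ref{thm:ratio}.
\end{proof}

\section{Proof of Theorem~\ref{thm:counter}}
We construct a graph $G_0$ through its complement $H$. In this section
$\{i,j\}=\{1,2\}$. There are two \emph{sides}, and side $i$ has the nine vertices
\[
 m_i,\ x_i,\ c_i,\ a_i,\ u_i,\ z_i,\ r_i,\ v_i,\ s_i.
\]
Two vertices are adjacent in $H$ if, for some $i$, they lie together in one of the
following nine \emph{blocks of side $i$}:
\[
\begin{array}{lll}
 \sA_i=\{m_1,m_2,x_i,z_i\}, & \sB_i=\{m_i,x_i,c_i\}, & \sC_i=\{x_i,c_i,a_i\},\\[2pt]
 \sD_i=\{c_i,a_i,u_i\}, & \sE_i=\{a_i,u_i,z_i,s_i\}, & \sF_i=\{r_i,z_i,u_j\},\\[2pt]
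 \sN_i=\{x_i,a_i,z_i\}, & \{r_i,v_i\}, & \{v_i,s_i\}.
\end{array}
\]
The neighborhoods in $H$ are as follows.

\begin{center}
\begin{tabular}{@{}ll@{\qquad}ll@{}}
\toprule
Vertex & Neighbors in $H$ & Vertex & Neighbors in $H$\\
\midrule
$m_i$ & $m_j,x_1,x_2,z_1,z_2,c_i$ & $z_i$ & $m_1,m_2,x_i,a_i,u_1,u_2,r_i,s_i$\\
$x_i$ & $m_1,m_2,c_i,a_i,z_i$ & $r_i$ & $z_i,u_j,v_i$\\
$c_i$ & $m_i,x_i,a_i,u_i$ & $v_i$ & $r_i,s_i$\\
$a_i$ & $x_i,c_i,u_i,z_i,s_i$ & $s_i$ & $a_i,u_i,z_i,v_i$\\
$u_i$ & $c_i,a_i,z_1,z_2,s_i,r_j$ & &\\
\bottomrule
\end{tabular}
\end{center}

Every clique of $H$ lies in a block. To see this, delete the vertices of types
$v,r,s,c,a,u$ in this order. At the time of their deletion, their neighborhoods are,
respectively, two nonadjacent vertices, the edge $z_iu_j$, the triangle $a_iu_iz_i$,
the induced path $m_ix_ia_iu_i$, the induced path $x_iz_iu_i$, and two nonadjacent
vertices. In each case every clique through the deleted vertex lies in a block. The
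maximal cliques of the remaining graph are $\sA_1$ and $\sA_2$.

Let $G_0$ be the complement of $H$. Its independent sets are the subsets of blocks.

\begin{lemma}\label{lem:stuck}
We have $\chi(G_0)=6$, and $G_0$ has a $7$-coloring $\alpha$ such that every coloring
reachable from $\alpha$ in $R_7(G_0)$ uses all seven colors.
\end{lemma}

\begin{proof}
The six blocks $\sB_i$, $\sE_i$, $\{r_i,v_i\}$ for $i=1,2$ partition $V(G_0)$, and
$\{x_1,x_2,u_1,u_2,v_1,v_2\}$ is a clique of $G_0$. So $\chi(G_0)=6$. Let $\alpha$ have
the color classes
\[
 \{m_1,m_2\},\quad \sC_1,\quad \sC_2,\quad \sF_1,\quad \sF_2,\quad
 \{v_1,s_1\},\quad \{v_2,s_2\}.
\]
Let $W$ consist of the twelve vertices $m_i,c_i,a_i,r_i,v_i,s_i$. All seven colors
occur on $W$. So it suffices to show that if a $7$-coloring $\gamma$ agrees with
$\alpha$ on $W$, then no vertex of $W$ can be recolored in $\gamma$.

The color classes of $\gamma$ are cliques of $H$, so the table gives
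\[
 \gamma(x_i)\in\{\gamma(m_1),\gamma(c_i)\},\qquad
 \gamma(u_i)\in\{\gamma(c_i),\gamma(r_j)\},\qquad
 \gamma(z_i)\in\{\gamma(m_1),\gamma(r_i)\}.
\]
If neither $z_i$ nor $u_j$ has color $\gamma(r_i)$, then $\gamma(z_i)=\gamma(m_1)$ and
$\gamma(u_j)=\gamma(c_j)$. Both vertices are adjacent to $x_j$ in $G_0$, so no color is
left for $x_j$. This is impossible.

Therefore every color class of $\gamma$ contains one of the pairs
\[
 \{m_1,m_2\},\quad\{c_i,a_i\},\quad\{v_i,s_i\},\quad\{r_i,z_i\},\quad\{r_i,u_j\}.
\]
By the table, none of these pairs has a common $H$-neighbor in $W$. Hence no vertex of
$W$ can join another class.
\end{proof}

\begin{proposition}\label{prop:fcsp}
The graph $G_0$ is fractionally co-strongly perfect.
\end{proposition}

\begin{proof}
Suppose not, and let $X$ be a minimal nonempty set such that $G_0[X]$ has no
saturating vertex weighting. The \emph{trace} of a block is its intersection with $X$.
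From now on, the symbols $\sA_i,\dots,\sN_i$ denote traces. The MISs of $G_0[X]$ are the
inclusion-maximal traces. We will find a weighting that gives each of them weight $1$.

\textbf{Step 1: Consequences of minimality.}
We claim that no vertex is simplicial in $H[X]$. Suppose that $v$ lies in only one
maximal clique $K$ of $H[X]$. Take a saturating weighting $y$ of
$G_0[X\setminus\{v\}]$, or the empty function if $X=\{v\}$. Then
$y(K\setminus\{v\})\le1$, and setting $y(v)=1-y(K\setminus\{v\})$ gives a saturating
weighting of $G_0[X]$. This contradiction proves the claim.

In particular, a trace with at most one vertex is not maximal. The claim and the table
also give the following facts.
\begin{enumerate}[label=(\alph*),nosep]
\item Either all or none of $r_i,v_i,s_i$ lie in $X$. In the first case we call side
$i$ \emph{linked}, and then $z_i\in X$ or $u_j\in X$.
\item If $a_i\in X$, then $x_i\in X$ or $c_i\in X$.
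\item If $c_i\in X$ and $\{x_i,u_i\}\not\subseteq X$, then $m_i\in X$. If $c_i\in X$ and
$u_i\notin X$, then also $a_i\in X$.
\item If $x_i\in X$ and $c_i\notin X$, then $a_i\in X$ and $X$ meets $\{m_1,m_2\}$.
\item If $a_i\in X$ and $u_i,z_i\notin X$, then side $i$ is linked.
\end{enumerate}

\textbf{Step 2: The set $\{m_1,m_2\}$ is not a maximal trace.}
Otherwise $X$ contains none of $x_1,x_2,z_1,z_2$. Give weight $\frac12$ to every vertex
of $X$, except that $a_i$ gets weight $0$ when $u_i\in X$. If $a_i,u_i\in X$, then
$c_i\in X$ by~(b), so a maximal trace containing $a_i$ is $\{c_i,a_i,u_i\}$ or
$\{a_i,u_i,s_i\}$. Every other maximal trace consists of two vertices of weight
$\frac12$. So the weighting is saturating, a contradiction.

It follows that $\sA_i$ is not maximal when $x_i,z_i\notin X$.

We use the following conventions below. Weights assigned to vertices outside $X$ are
ignored, and vertices that are not mentioned get weight $0$. On a linked side we choose
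a number $\theta_i\in[0,1]$ and set
\[
 y(r_i)=y(s_i)=\theta_i,\qquad y(v_i)=1-\theta_i,
\]
so that $\{r_i,v_i\}$ and $\{v_i,s_i\}$ have weight $1$. We say that side $i$ is
\emph{saturated} if every maximal trace coming from one of its blocks has weight $1$.
This depends only on the weights on side $i$ and on $y(m_j)$ and $y(u_j)$. A trace
contained in another trace needs no separate check.

\textbf{Step 3: Sides that can be saturated on their own.}
Call side $i$ \emph{exceptional} if $x_i,u_i\in X$ and $z_i\notin X$, and either
$c_i,m_j\in X$, or $c_i\notin X$ and side $i$ is not linked. We show that a side that
is not exceptional can be saturated with weight $0$ on $m_1,m_2,u_1,u_2$.

If $z_i\in X$, set $y(z_i)=y(c_i)=1$ and $\theta_i=0$. Then $\sA_i,\sE_i,\sF_i,\sN_i$
have weight $1$. The traces $\sB_i,\sC_i,\sD_i$ have weight $1$ if $c_i\in X$.
Otherwise they are contained in $\sA_i,\sN_i,\sE_i$, respectively.

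If $z_i\notin X$, set $\theta_i=1$. Then $\sN_i\subseteq\sC_i$. If side $i$ is linked,
$\sE_i$ and $\sF_i$ have weight $1$; if not, $\sE_i\subseteq\sD_i$ and $|\sF_i|\le1$.
It remains to treat $\sA_i,\sB_i,\sC_i,\sD_i$.
\begin{itemize}[nosep]
\item If $x_i\notin X$, set $y(c_i)=1$. The trace $\sA_i$ is not maximal. The other
three have weight $1$ if $c_i\in X$, and otherwise have at most one vertex by~(b).
\item If $x_i,u_i,c_i\in X$, then $m_j\notin X$. Set $y(c_i)=1$. Now
$\sB_i,\sC_i,\sD_i$ have weight $1$, and $\sA_i\subseteq\sB_i$.
\item In the remaining case $x_i\in X$, and either $u_i\notin X$, or $c_i\notin X$ and
side $i$ is linked. Set $y(x_i)=1$. Now $\sA_i,\sB_i,\sC_i$ have weight $1$, and
$\sD_i$ is properly contained in $\sC_i$ or in $\sE_i$.
\end{itemize}
If neither side were exceptional, these choices would combine into a saturating
weighting. By symmetry, we may assume that side $1$ is exceptional.

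\textbf{Step 4: Saturating side $1$.}
Let $m^*=m_2$ if $m_2\in X$, and $m^*=m_1$ otherwise. Then $m^*\in X$, by~(d) and the
definition of an exceptional side. For a parameter $\xi\in[0,1]$, set
\[
 y(x_1)=y(u_1)=y(u_2)=\xi,\qquad y(m^*)=\theta_1=1-\xi.
\]
Give weight $1-\xi$ to $c_1$ if $c_1\in X$, and otherwise to $a_1$, which then lies in
$X$ by~(d).

The traces $\sA_1,\sC_1,\sD_1$ have weight $1$, and $\sN_1\subseteq\sC_1$. If
$c_1\in X$, then $m^*=m_2$ and $\sB_1$ has weight $1$; otherwise
$\sB_1\subseteq\sA_1$. If side $1$ is linked, then $c_1\in X$, and $u_2\in X$ by~(a),
so $\sE_1$ and $\sF_1$ have weight $1$. If it is not linked, then
$\sE_1\subseteq\sD_1$ and $|\sF_1|\le1$. Thus side $1$ is saturated for every $\xi$.

\textbf{Step 5: Saturating side $2$.}
We now choose $\xi$ and the weights of $x_2,c_2,a_2,z_2$, together with $\theta_2$. In
Cases~2 and~3 we use that $c_2\in X$ implies $m^*=m_2$, which follows from~(c).

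\textbf{Case 1: $x_2,u_2\in X$.}
Take $\xi=1$, $y(x_2)=1$ and $\theta_2=0$. Every block of side $2$ contains exactly one
of $x_2,u_1,u_2,v_2$, and no other vertex of positive weight. So side $2$ is saturated.

\textbf{Case 2: $u_2\in X$ and $x_2\notin X$.}
Take $\xi=\frac12$ and $y(c_2)=y(z_2)=\frac12$. Let $\theta_2=0$ if $z_2\in X$, and
$\theta_2=\frac12$ otherwise. We have $\sC_2\subseteq\sD_2$ and
$\sN_2\subseteq\sE_2$. The traces $\sB_2,\sD_2$ have weight $1$ if $c_2\in X$, and
otherwise have at most one vertex by~(b).

If $z_2\in X$, then $\sA_2,\sE_2,\sF_2$ have weight $1$. If $z_2\notin X$, then $\sA_2$
is not maximal. In that case $\sE_2,\sF_2$ have weight $1$ when side $2$ is linked, and
$\sE_2\subseteq\sD_2$ and $|\sF_2|\le1$ when it is not.

\textbf{Case 3: $u_2\notin X$ and $a_2\in X$.}
Take $\xi=\frac12$ and $y(a_2)=\frac12$. Note that $\sD_2\subseteq\sC_2$.

If $z_2\in X$, set $y(z_2)=y(c_2)=\frac12$ and $\theta_2=0$. Then
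$\sA_2,\sE_2,\sF_2,\sN_2$ have weight $1$. The traces $\sB_2,\sC_2$ have weight $1$ if
$c_2\in X$, and otherwise lie in $\sA_2,\sN_2$, respectively.

If $z_2\notin X$, then side $2$ is linked by~(e). Set $\theta_2=\frac12$. Give weight
$\frac12$ to $x_2$ if $x_2\in X$, and otherwise to $c_2$, which then lies in $X$
by~(b). The traces $\sC_2,\sE_2,\sF_2$ have weight $1$, and $\sN_2\subseteq\sC_2$. The
trace $\sA_2$ has weight $1$ if $x_2\in X$, and otherwise is not maximal. The trace
$\sB_2$ has weight $1$ if $c_2\in X$, and otherwise lies in $\sA_2$.

\textbf{Case 4: $u_2,a_2\notin X$.}
By~(c) and~(d), we have $c_2,x_2\notin X$. So each of $\sB_2,\sC_2,\sD_2,\sN_2$ has at
most one vertex. If side $2$ is linked, take $\xi=0$ and $\theta_2=1$; then
$\sA_2,\sE_2,\sF_2$ have weight $1$. If it is not linked, take $\xi=\frac12$ and
$y(z_2)=\frac12$. Then $|\sE_2|\le1$, and $\sA_2,\sF_2$ have weight $1$ if $z_2\in X$
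and are not maximal otherwise.

In every case both sides are saturated, contrary to the choice of $X$.
\end{proof}

We finish by taking joins, as Feghali and Merkel~\cite{FM} did for frozen colorings.

\begin{proof}[\bf Proof of Theorem~\ref{thm:counter}]
Let $G$ be the join of $t$ copies of $G_0$. It has $18t$ vertices and chromatic number
$6t$. The MISs of a nonempty induced subgraph of $G$ are the MISs of its nonempty
intersections with the copies. Combining the weightings from
Proposition~\ref{prop:fcsp} therefore shows that $G$ is fractionally co-strongly
perfect.

Color each copy as in Lemma~\ref{lem:stuck}, with pairwise disjoint sets of seven
colors. As long as every copy uses all seven of its colors, no vertex can take a color
of another copy. Each move is then a move in $R_7(G_0)$ for one copy, and by
Lemma~\ref{lem:stuck} that copy keeps all its colors. So every reachable coloring uses
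all $7t$ colors. Since $G$ is $6t$-colorable, $R_{7t}(G)$ is disconnected.
\end{proof}

\section{Conclusion}
Fractional co-strong perfection characterizes the graphs whose blowups are recolorable
up to an additive constant, but it does not imply recolorability itself. Two problems
remain unsolved here.

First, we have not determined the best additive term in Corollary~\ref{cor:char}. For
$n$ divisible by $18$, it lies between $n/18$ and $\binom n2$.

Second, the exact characterization sought in~\cite{HMZ} remains open.
Theorem~\ref{thm:counter} shows that it cannot be obtained from frozen colorings alone.
The graph $G_0$ is imperfect, since $z_1u_2c_2x_2m_1$ is an induced $5$-cycle in its
complement, and it has independence number four. We do not know whether
Question~\ref{q:converse} has a positive answer for perfect graphs, or for graphs of
independence number three.

\end{document}
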